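\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[An effective criterion for nefness]{An effective criterion for nefness and related algorithmic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

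\begin{abstract}
Let $L$ be a Cartier divisor on a projective log canonical pair $(X,\Delta)$ such that $bL-(K_X+\Delta)$ is nef for some real number $b$. We prove that $L$ is nef if and only if $NL+H$ is ample, where $H$ is a very ample divisor and $N$ is an explicit integer. Consequently, in every dimension, nefness is decidable and Zariski open for the canonical sheaf, the anti-canonical sheaf, the tangent sheaf, and every invertible sheaf on a smooth variety with a nef anti-canonical sheaf. No case of the abundance conjecture is used. As applications, we make each step of the minimal model program algorithmic in arbitrary dimension, and we decide the isomorphism problem for Calabi--Yau manifolds satisfying the cone conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the problem of deciding nefness. Given an invertible sheaf on a projective variety over $\overline{\QQ}$, can an algorithm tell whether it has nonnegative degree on every curve? If the answer for the given sheaf is no, then a search through all curves finds this out. The difficulty is to know when the search may be abandoned. Yasuda raised this problem in his study of the isomorphism problem of projective schemes \cite[Section 10.4]{Yas23}. He singled out the canonical sheaf, for which he gave an algorithm under the abundance conjecture. He also asked for an algorithmic form of the minimal model program, beginning with the search for a $K_X$-negative extremal ray.

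As far as we know, the earlier answers are the following.
\begin{enumerate}
\item In dimension three, nefness of $K_X$ is decidable, and a version of the minimal model program can be run algorithmically \cite{Yas26}. The test for nefness there rests on the abundance theorem for threefolds.
\item The same test works whenever nef is known to imply numerically semi-ample. A proof of the generalised abundance conjecture has recently been announced in the preprint \cite{OAI26}. It would cover $K_X$, and all divisors on Calabi--Yau varieties.
\end{enumerate}
This method searches for a globally generated multiple and gives no explicit bound. It also cannot treat $-K_X$, which is nef but not numerically semi-ample on the blowup of $\PP^2$ at nine very general points.

Our main result replaces the nefness test by a single ampleness test. For smooth varieties and $\pm K_X$, it reads as follows.

\begin{thm}\label{thm:smooth}
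Let $X$ be a smooth irreducible subvariety of a complex projective space, of dimension $n\ge1$ and degree $d$. Let $H$ be a hyperplane section and put
\[
N:=\bigl(2(n+2)(d+n+2)\bigr)^{2n}.
\]
\begin{enumerate}
\item $K_X$ is nef if and only if $NK_X+H$ is ample. If $K_X$ is not nef, then $X$ contains a rational curve $C$ with $K_X\cdot C<0$ and $\deg C\le N$.
\item $-K_X$ is nef if and only if $-NK_X+H$ is ample.
\end{enumerate}
\end{thm}

Mori's theorem bounds $-K_X\cdot C$ for an extremal rational curve $C$. The point of (1) is that it bounds the degree of such a curve in the projective space. The general statement is the next theorem.

\begin{thm}\label{thm:main}
Let $(X,\Delta)$ be a complex projective log canonical pair of dimension $n\ge1$. Let $H$ be an ample and globally generated Cartier divisor, and let $L$ be a Cartier divisor such that
\[
bL-(K_X+\Delta)\text{ is nef for some }b\in\RR.
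\]
Choose integers $a\ge\max\{0,-b\}$ and $d,h\ge1$ such that $X$ and all the log canonical centers have $H$-degree at most $d$, and such that $hH-L$ and $hH-(K_X+\Delta)$ are nef. Then, for any integer
\[
N>d\,(h+2)^n\bigl((n+1)(a+2n+3)(h+1)\bigr)^{n-1},
\]
the divisor $L$ is nef if and only if $NL+H$ is ample.
\end{thm}

The number $b$ may be positive, negative or zero. This is why $K_X$, $-K_X$ and arbitrary divisors on Calabi--Yau varieties can be treated together. We draw the following consequences, all in arbitrary dimension.
\begin{enumerate}
\item Nefness is decidable for $\pm(K_X+\Delta)$, for every $L$ when $-(K_X+\Delta)$ is nef, and for the tangent sheaf of a smooth variety (Theorem \ref{thm:decide}).
\item In smooth projective families, nefness of $-K_X$ and of the tangent sheaf are Zariski open conditions. So is nefness of any invertible sheaf, if the fibers have nef anti-canonical sheaves (Theorem \ref{thm:open}).
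\item Each step of the minimal model program for $\QQ$-factorial klt pairs is algorithmic, without knowledge of the Picard number (Theorem \ref{thm:mmp}).
\item The isomorphism problem is decidable for smooth varieties with $-K_X$ nef and known Picard number, provided that the ample cone is covered by the translates of a rational polyhedral cone of nef classes (Theorem \ref{thm:iso}).
\end{enumerate}

\begin{rem}
We do not decide nefness for an arbitrary $L$ on an arbitrary $X$; the remaining case is described in Remark \ref{rem:left}. We prove nothing new about termination, so the program in (3) stops exactly when a minimal model or a Mori fiber space exists. For Calabi--Yau manifolds, the hypothesis on the ample cone in (4) is the one predicted by the Morrison--Kawamata cone conjecture, which we do not prove.
\end{rem}

The strategy is as follows. Suppose that the least $\tau$ with $L+\tau H$ nef is positive but very small. On a subvariety $Z$ of bounded degree, the polynomial $(L+tH)^{\dim Z}\cdot Z$ has bounded integer coefficients, so it behaves like a monomial near $t=\tau$. This forces $L+\frac{n}{n+1}\tau H$ to be big on $Z$. We add an effective divisor in this class to the boundary. By the bound on lengths of extremal rays, a bounded multiple of it creates a log canonical center on which the nef threshold is still $\tau$. Nadel vanishing bounds the degree of that center, and subadjunction lets us repeat the argument on it. Since the dimension drops each time, we reach a contradiction.

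The individual techniques have a long history. Descending through subvarieties by means of a numerical criterion for bigness goes back to the effective Matsusaka theorem of Siu \cite{Siu93} and Demailly \cite{Dem96}. Cutting down log canonical centers is the method of Angehrn and Siu \cite{AS95}, and subadjunction is due to Kawamata \cite{Kaw98}.

We mention some further related works. In a family of complex varieties, the nef locus of an invertible sheaf is a countable intersection of open sets \cite[Proposition 1.4.14]{Laz04}. Openness fails for $\RR$-divisors by an example of Lesieutre \cite{Les14}, and it fails outside characteristic zero \cite{Lan13}. For $K_X$ in smooth families, the behavior of nefness is already understood; see \cite{Wis91,LLR26} and the references there. We have not found openness for $-K_X$, or any explicit bound as above, in the literature. Another proposal for programming the minimal model program is \cite{Lazi24}.

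The paper is organized as follows. Section \ref{sec:prelim} fixes conventions and states the results on pairs that we use. Section \ref{sec:gap} contains the lower bound for nef thresholds. In Section \ref{sec:decide}, we deduce Theorems \ref{thm:smooth} and \ref{thm:main}, decidability and openness. Section \ref{sec:mmp} treats the minimal model program, and Section \ref{sec:iso} the isomorphism problem.

\section{Preliminaries}\label{sec:prelim}

Varieties are irreducible and reduced. Geometric statements are made over $\CC$. The inputs of algorithms are defined over $\overline{\QQ}\subset\CC$. Nefness, ampleness and the singularities of pairs are unchanged by this extension of fields.

\subsection{What is given and what can be computed}\label{subsec:comp}

We follow \cite[Section 2]{Yas23}. A projective variety is given by homogeneous equations, hence comes with a very ample divisor $H$. A coherent sheaf is given by a graded module, and a morphism by its graph. A $\QQ$-divisor is given by its components and coefficients. All these objects are enumerable.

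We use the standard algorithms for cohomology, direct images, intersection numbers, canonical sheaves, reflexive hulls and log resolutions, and the tests for normality, invertibility and global generation; see \cite{Yas23,Yas26} and the references there. The following properties are then semi-decidable.
\begin{enumerate}
\item Being ample. Indeed, $L$ is ample if and only if $jL-H$ is globally generated for some $j>0$.
\item Being ample relative to a morphism $f\colon X\to Y$. This holds if and only if $L+jf^*H_Y$ is ample for some $j$.
\item Not being nef. We search for a curve of negative degree.
\item Being $\QQ$-Cartier. We test the multiples one by one.
\end{enumerate}

\subsection{Pairs}

A \emph{pair} $(Z,B)$ consists of a normal projective variety $Z$ and an effective $\RR$-divisor $B$ such that $K_Z+B$ is $\RR$-Cartier. Take a log resolution $\mu$ and write $\mu^*(K_Z+B)=K_{Z'}+\sum b_iE_i$. Then
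\[
\Nklt(Z,B)=\bigcup_{b_i\ge1}\mu(E_i),\qquad \Nlc(Z,B)=\bigcup_{b_i>1}\mu(E_i).
\]
A \emph{log canonical center} (lc center) is the center of a divisor over $Z$ of discrepancy $-1$, provided that this center is not contained in $\Nlc(Z,B)$. There are finitely many lc centers, and they can be read off from a log resolution. We need three results, none of which requires the pair to be log canonical.

\begin{thm}[{\cite[Theorem 1.1(5)]{Fuj11}}]\label{thm:length}
Let $(Z,B)$ be a pair and let $R$ be a $(K_Z+B)$-negative extremal ray of $\NE(Z)$. Suppose that $R$ meets the image of $\NE(\Nlc(Z,B))$ only in $0$. Then $R$ is spanned by a rational curve $C$ with $-(K_Z+B)\cdot C\le2\dim Z$.
\end{thm}

\begin{thm}[Nadel vanishing, {\cite[Theorem 3.4.2]{Fuj17}}]\label{thm:nadel}
Let $\cJ\subset\cO_Z$ be the multiplier ideal of a pair $(Z,B)$; its zero set is $\Nklt(Z,B)$. If $M$ is a Cartier divisor with $M-(K_Z+B)$ ample, then $\mathrm{H}^i(Z,\cJ\otimes\cO_Z(M))=0$ for $i>0$.
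\end{thm}

\begin{lem}[Subadjunction]\label{lem:subadj}
Let $W$ be a positive-dimensional lc center of a pair $(Z,B)$, with normalization $W^\nu$. Let $H$ be an ample divisor on $Z$ and let $\delta>0$. Then there is a pair $(W^\nu,B_W)$ such that
\[
K_{W^\nu}+B_W\sim_\RR(K_Z+B+\delta H)|_{W^\nu}
\]
and such that $\Nklt(W^\nu,B_W)$ maps into the union of $\Nlc(Z,B)$ and the lc centers properly contained in $W$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{FH23}, there are a resolution $g\colon W'\to W^\nu$, a nef $\RR$-divisor $M$, and an $\RR$-divisor $B'$ with simple normal crossing support such that
\[
g_*B'\ge0,\qquad K_{W'}+B'+M\sim_\RR(K_Z+B)|_{W'}.
\]
Moreover, the components of $B'$ with coefficient at least one map into the union of $\Nlc(Z,B)$ and the lc centers not containing $W$. Outside $\Nlc(Z,B)$, the intersection of two lc centers is a union of lc centers \cite[Theorem 9.1]{Fuj11}. Hence these components map into the set in the statement.

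The divisor $M':=M+\delta H|_{W'}$ is nef and big, so $M'\sim_\RR P+E$ with $P$ ample and $E$ effective. For $0<\epsilon<1$, we have $M'\sim_\RR P_\epsilon+\epsilon E$, where $P_\epsilon:=(1-\epsilon)M'+\epsilon P$ is ample. Replace $W'$ by a log resolution of the union of the supports of $B'$ and $E$, and replace $B'$ by its crepant pullback. Then $P_\epsilon$ is still semi-ample. Take $\epsilon$ small, and take a general effective $P'\sim_\RR P_\epsilon$ with coefficients less than one. The divisor $B'':=B'+\epsilon E+P'$ has simple normal crossing support, and it has the same components of coefficient at least one as $B'$. Now $B_W:=g_*B''$ is effective and $K_{W'}+B''=g^*(K_{W^\nu}+B_W)$. The lemma follows.
\end{proof}

\section{A gap for nef thresholds}\label{sec:gap}

The following theorem imposes no global condition relating $L$ to $K_X+\Delta$. It only compares them on one face of the cone of curves.

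\begin{thm}\label{thm:gap}
Let $(X,\Delta)$ be a log canonical pair of dimension $n\ge1$, and let $H$ be an ample and globally generated Cartier divisor. Let $L$ be a Cartier divisor that is not nef, and put
\[
\tau:=\min\{t\in\RR\mid L+tH\text{ is nef}\}>0.
\]
Let $d,h\ge1$ and $a\ge0$ be integers with the following properties.
\begin{enumerate}
\item[(a)] $H^{\dim V}\cdot V\le d$ for $V=X$ and for every lc center $V$.
\item[(b)] $hH-L$ and $hH-(K_X+\Delta)$ are nef.
\item[(c)] $(K_X+\Delta+aL)\cdot\gamma\le0$ for every $\gamma\in\NE(X)$ with $(L+\tau H)\cdot\gamma=0$.
\end{enumerate}
Then
\[
\frac1\tau\le d\,(h+2)^n m^{n-1},\qquad\text{where }m:=(n+1)(a+2n+3)(h+1).
\]
\end{thm}

The proof occupies this section. We suppose, for a contradiction, that
\begin{equation}\label{eq:small}
\tau\,d\,(h+2)^nm^{n-1}<1.
\end{equation}
In particular, $\tau<1/3$. We put
\[
A:=L+\tau H,\qquad D:=A-\frac{\tau}{n+1}H,\qquad\sigma:=(n+1)(a+2n+2).
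\]
For a variety $Z$ with a finite morphism to $X$, we denote pullbacks of divisors by the same letters and write $\deg Z:=H^{\dim Z}\cdot Z$.

We call a closed subset $S\subset Z$ \emph{mild} if there is $t<\tau$ such that $L+tH$ has nonnegative degree on every curve in $S$. Finite sets, closed subsets of mild sets and finite unions of mild sets are mild. Under a finite surjective morphism, the source is mild if and only if the target is. By the definition of $\tau$, the variety $X$ is not mild.

\begin{defn}\label{def:stage}
A \emph{stage} of dimension $r$ is an $r$-dimensional pair $(Z,B)$ with a finite morphism $Z\to X$ satisfying the following conditions.
\begin{enumerate}
\item $Z$ is not mild, but $\Nklt(Z,B)$ is mild.
\item $K_Z+B\equiv K_X+\Delta+sD+\delta H$ for some $s\ge0$ and $0\le\delta\le(n-r)\tau/n$.
\item $\deg Z\le d\,m^{n-r}$.
\end{enumerate}
\end{defn}

By (1), every stage has dimension $r\ge1$. We show that a stage exists and that every stage gives rise to one of smaller dimension.

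\begin{lem}\label{lem:start}
There exists a stage.
\end{lem}

\begin{proof}
If $\Nklt(X,\Delta)$ is mild, then $(X,\Delta)$ is a stage. Otherwise, some lc center is not mild, because $\Nklt(X,\Delta)$ is the union of the lc centers. Let $W$ be a minimal one among the lc centers that are not mild. Lemma \ref{lem:subadj} with $\delta=\tau/n$ gives a pair $(W^\nu,B_W)$ whose non-klt locus is mild. It is a stage with $s=0$, by (a).
\end{proof}

\subsection{Bigness}

Here we use the integrality of intersection numbers.

\begin{lem}\label{lem:big}
For every stage $(Z,B)$, the divisor $D$ is big on $Z$.
\end{lem}

\begin{proof}
Let $r=\dim Z$ and consider
\[
p(t):=(L+tH)^r\cdot Z=\sum_{i=0}^rc_it^i\in\ZZ[t].
\]
Both $A$ and $(h+\tau)H-A$ are nef, so $0\le A^jH^{r-j}\cdot Z\le(h+\tau)^j\deg Z$ for every $j$. Expanding $p(t)=(A+(t-\tau)H)^r\cdot Z$, we obtain
\[
\sum_i|c_i|\le(h+1+2\tau)^r\deg Z\le(h+2)^n\,d\,m^{n-1}.
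\]
By \eqref{eq:small}, we have $\tau\sum_i|c_i|<1$.

Since $c_r>0$, there is a least index $k$ with $c_k\ne0$. Then
\[
\sum_{i>k}|c_i|\tau^i<\tau^k\le|c_k|\tau^k.
\]
As $p(\tau)=A^r\cdot Z\ge0$, it follows that $c_k>0$. Hence
\begin{align*}
(n+1)p(\tau)-\tau p'(\tau)&=\sum_{i=k}^r(n+1-i)c_i\tau^i\\
&\ge(n+1-k)\Bigl(c_k\tau^k-\sum_{i>k}|c_i|\tau^i\Bigr)>0.
\end{align*}
In other words,
\[
A^r\cdot Z>r\,A^{r-1}\cdot\frac{\tau}{n+1}H\cdot Z.
\]
This strict inequality persists if we replace $A$ by $L+tH$ and $\tau/(n+1)$ by $\theta$, where $t>\tau$ and $\theta>t-n\tau/(n+1)$ are rational and close enough to $\tau$ and $\tau/(n+1)$, respectively. Siu's criterion \cite[Theorem 2.2.15]{Laz04} says that a difference $F-G$ of nef $\QQ$-divisors on an $r$-fold is big if $F^r>rF^{r-1}G$. Thus $L+(t-\theta)H$ is big on $Z$. Since $t-\theta<n\tau/(n+1)$, so is $D$.
\end{proof}

\subsection{Bounding the coefficient of $D$}

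Here we use condition (c) and the integrality of degrees on curves.

\begin{lem}\label{lem:coef}
Let $(Z,B)$ be a pair with a finite morphism to $X$ such that
\[
K_Z+B\equiv K_X+\Delta+sD+\delta H,\qquad0\le\delta\le\tau.
\]
If $Z$ is not mild and $\Nlc(Z,B)$ is mild, then $s<\sigma$.
\end{lem}

\begin{proof}
Since $Z$ is not mild, there are curves $C_j\subset Z$ and numbers $t_j<\tau$ tending to $\tau$ with $(L+t_jH)\cdot C_j<0$. A limit point of the classes $[C_j]/(H\cdot C_j)$ is a nonzero element of $\NE(Z)$ of $A$-degree zero. As $A$ is nef, there is an extremal ray $R$ of $\NE(Z)$ with $A\cdot R=0$.

Since $\Nlc(Z,B)$ is mild, $A-\epsilon H$ is nef on it for some $\epsilon>0$. Therefore $R$ meets the image of $\NE(\Nlc(Z,B))$ only in $0$.

For $0\ne\gamma\in R$, put $e:=-L\cdot\gamma=\tau H\cdot\gamma>0$. Condition (c), applied to the image of $\gamma$ in $\NE(X)$, gives $(K_X+\Delta)\cdot\gamma\le ae$. We also have $D\cdot\gamma=-e/(n+1)$ and $\delta H\cdot\gamma\le e$. If $s\ge\sigma$, then
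\[
(K_Z+B)\cdot\gamma\le\Bigl(a-\frac{s}{n+1}+1\Bigr)e\le-(2n+1)e.
\]
In particular, $R$ is $(K_Z+B)$-negative. Take for $\gamma$ the class of the curve given by Theorem \ref{thm:length}. Then $e\ge1$, since $L$ is Cartier. We get $2n+1\le2\dim Z$, which is false.
\end{proof}

\subsection{Lowering the dimension}

\begin{lem}\label{lem:descent}
If there is a stage of dimension $r$, then there is a stage of dimension less than $r$.
\end{lem}

\begin{proof}
Let $(Z,B)$ be a stage of dimension $r$, with $s$ and $\delta$ as in Definition \ref{def:stage}. By Lemma \ref{lem:big}, there is an effective $\RR$-Cartier divisor $G$ on $Z$ with $G\equiv D$. Put $B_u:=B+uG$ for $u\ge0$.

\smallskip
\emph{Step 1: the choice of a center.} Take a log resolution $\mu\colon Z'\to Z$ of $(Z,B+G)$ and write
\[
\mu^*(K_Z+B_u)=K_{Z'}+\sum_i(b_i+ug_i)E_i,\qquad g_i\ge0.
\]
The set $\Nklt(Z,B_u)$ increases with $u$ and is mild for $u=0$. By Lemma \ref{lem:coef}, it is not mild when $s+u\ge\sigma$. The formula above shows that there is a least $u_0>0$ for which it is not mild. For $u$ slightly less than $u_0$, we have
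\[
\Nlc(Z,B_{u_0})\subset\Nklt(Z,B_u).
\]
Thus $\Nlc(Z,B_{u_0})$ is mild, and Lemma \ref{lem:coef} gives
\begin{equation}\label{eq:s}
s+u_0<\sigma.
\end{equation}
The set $\Nklt(Z,B_{u_0})$ is the union of $\Nlc(Z,B_{u_0})$ and the lc centers. Hence some lc center of $(Z,B_{u_0})$ is not mild. Let $W$ be a minimal such center. Then $1\le\dim W<r$.

Apply Lemma \ref{lem:subadj} to $(Z,B_{u_0})$ and $W$, with the small constant equal to $\tau/n$. We obtain a pair $(W^\nu,B_W)$ with
\[
K_{W^\nu}+B_W\equiv K_X+\Delta+(s+u_0)D+(\delta+\tau/n)H.
\]
By the minimality of $W$, its non-klt locus is mild. Since $\delta+\tau/n\le(n-\dim W)\tau/n$, this pair satisfies conditions (1) and (2) of Definition \ref{def:stage}. It remains to prove that
\begin{equation}\label{eq:deg}
\deg W\le m^{r-\dim W}\deg Z.
\end{equation}

\smallskip
\emph{Step 2: isolating the center.} Choose $q\ge1$ such that the members of $|qH|$ on $Z$ containing $W$ have no base point outside $W$. Let $T$ be a general such member, and fix $0<\eta<1/q$.

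Let $E$ be a divisor over $Z$ with center $W$ and discrepancy $-1$ with respect to $(Z,B_{u_0})$. Choose $0\le u<u_0$ with $(u_0-u)\ord_EG\le\eta\ord_ET$, and put
\[
B^\dagger:=B_u+\eta T.
\]
The discrepancy of $E$ with respect to $(Z,B^\dagger)$ is at most $-1$. Outside $W$, adding $\eta T$ does not change the non-klt locus, by Bertini's theorem and $\eta<1$. Hence
\[
W\subset\Nklt(Z,B^\dagger)\subset W\cup\Nklt(Z,B_u).
\]
The set $\Nklt(Z,B_u)$ is mild, so it does not contain $W$. Therefore $W$ is an irreducible component of $\Nklt(Z,B^\dagger)$.

\smallskip
\emph{Step 3: the degree of the center.} We have
\[
K_Z+B^\dagger\equiv K_X+\Delta+(s+u)D+(\delta+\eta q)H,\qquad\delta+\eta q<2.
\]
By (b), the divisors $hH-(K_X+\Delta)$ and $(h+1)H-D$ are nef. Together with \eqref{eq:s}, this shows that $jH-(K_Z+B^\dagger)$ is ample for every
\[
j\ge m_0:=h+\sigma(h+1)+2.
\]
Note that $m=(\sigma+n+1)(h+1)$, so $m-n-m_0=nh-1\ge0$. Let $\cJ$ be the multiplier ideal of $(Z,B^\dagger)$. Theorem \ref{thm:nadel} gives
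\[
\mathrm{H}^i(Z,\cJ\otimes\cO_Z((m-i)H))=0\qquad(i>0).
\]
The divisor $H$ is ample and globally generated on $Z$. By Castelnuovo--Mumford regularity \cite[Theorem 1.8.5]{Laz04}, the sheaf $\cJ\otimes\cO_Z(mH)$ is globally generated. Thus $W$ is an irreducible component of the base locus of a linear subsystem of $|mH|$.

Let $V$ be a subvariety of $Z$ properly containing $W$. It is not contained in this base locus, so some member of the system cuts $V$ properly. A component $V'$ of the intersection that contains $W$ satisfies $\dim V'=\dim V-1$ and $\deg V'\le m\deg V$. Starting from $V=Z$ and repeating this, we obtain \eqref{eq:deg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Under \eqref{eq:small}, Lemmas \ref{lem:start} and \ref{lem:descent} give stages of strictly decreasing positive dimensions without end. This is impossible.
\end{proof}

\section{Decidability and openness of nefness}\label{sec:decide}

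\begin{proof}[Proof of Theorem \ref{thm:main}]
If $L$ is nef, then $NL+H$ is ample. Suppose that $L$ is not nef, and let $\tau$ be as in Theorem \ref{thm:gap}. If $\gamma\in\NE(X)$ satisfies $(L+\tau H)\cdot\gamma=0$, then $L\cdot\gamma\le0$. Hence
\[
(K_X+\Delta+aL)\cdot\gamma\le(a+b)L\cdot\gamma\le0.
\]
So condition (c) holds, and Theorem \ref{thm:gap} gives $\tau>1/N$. Therefore $NL+H$ is not nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The divisor $K_X+(n+1)H$ is globally generated \cite[Example 1.8.23]{Laz04}. So is the double point divisor $(d-n-2)H-K_X$ of a generic projection \cite{BM93}. Thus, for $L=\pm K_X$, we may take $\Delta=0$, $b=\pm1$, $a=1$ and $h=d+n$. The bound in Theorems \ref{thm:main} and \ref{thm:gap} is then at most
\[
\bigl(2(n+2)^2\bigr)^{n-1}(d+n+2)^{2n}<\frac{N}{n+1}.
\]
This proves the two equivalences.

Suppose that $K_X$ is not nef. Take an extremal ray on which $K_X+\tau H$ vanishes. It is $K_X$-negative, so by Mori's cone theorem it is spanned by a rational curve $C$ with $-K_X\cdot C\le n+1$. Then $H\cdot C\le(n+1)/\tau\le N$.
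\end{proof}

\begin{thm}\label{thm:decide}
There is an algorithm that decides whether $L$ is nef, given a log canonical pair $(X,\Delta)$ with rational coefficients, a Cartier divisor $L$, and a rational number $b$ such that $bL-(K_X+\Delta)$ is nef. In particular, nefness is decidable for the following.
\begin{enumerate}
\item The divisors $K_X+\Delta$ and $-(K_X+\Delta)$, and the divisor $K_X+\Delta+M$ for a nef $\QQ$-Cartier divisor $M$.
\item Every Cartier divisor on $X$, if $-(K_X+\Delta)$ is nef.
\item The tangent sheaf of a smooth projective variety.
\end{enumerate}
\end{thm}

\begin{proof}
We compute $d$ from a log resolution. We search for an integer $h\ge1$ such that $hH-L$ and $hH-(K_X+\Delta)$ are ample; by Section \ref{subsec:comp}, this search ends. We then choose $a$ and $N$ as in Theorem \ref{thm:main} and run two procedures in parallel. One searches for a curve of negative $L$-degree. The other tries to verify that $NL+H$ is ample. By Theorem \ref{thm:main}, exactly one of them stops, and this gives the answer.

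For (1), let $L$ be a Cartier multiple, by an integer $r>0$, of the divisor in question, and take $b=\pm1/r$. For (2), take $b=0$. For (3), the anti-canonical sheaf of $\PP(T_X)$ is $\cO(n)$, so $T_X$ is nef if and only if $-K_{\PP(T_X)}$ is nef.
\end{proof}

\begin{thm}\label{thm:open}
Let $\mathcal{X}\to S$ be a smooth projective morphism of complex varieties with connected fibers $X_s$.
\begin{enumerate}
\item The set of $s\in S(\CC)$ such that $-K_{X_s}$ is nef is Zariski open. The same holds for $T_{X_s}$.
\item Suppose that $-K_{X_s}$ is nef for every $s$. Then, for every invertible sheaf $\mathcal{L}$ on $\mathcal{X}$, the set of $s$ such that $\mathcal{L}|_{X_s}$ is nef is Zariski open.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $S$ is affine, and we fix a relatively very ample $H$. The numbers $n$, $d$, $h$ and $a$ of Theorem \ref{thm:main} can be chosen independently of $s$, and so can $N$. The nef locus in question is then the locus where one fixed invertible sheaf is ample on the fiber. This is open \cite[Theorem 1.2.17]{Laz04}. For the tangent sheaf, we apply the case of $-K$ to $\PP(T_{\mathcal{X}/S})\to S$.
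\end{proof}

\begin{rem}\label{rem:left}
Theorem \ref{thm:gap} also says something about an arbitrary Cartier divisor $L$ on a smooth variety of dimension $n\ge2$. Fix $n$, $d$ and $h$, and suppose that $\tau$ is positive and small enough. Then condition (c) fails for $a$ of the order $\tau^{-1/(n-1)}$. So there is a nonzero $\gamma\in\NE(X)$ with
\[
(L+\tau H)\cdot\gamma=0,\qquad K_X\cdot\gamma\ge c\,\tau^{-1/(n-1)}\,|L\cdot\gamma|,
\]
where $c>0$ depends only on $n$, $d$ and $h$. Classes of this kind are the only obstacle to deciding nefness in general by our method.
\end{rem}

\begin{problem}
In characteristic zero, is a positive nef threshold always bounded from below in terms of $n$, $d$ and $h$ alone?
\end{problem}

\section{The minimal model program}\label{sec:mmp}

With Theorem \ref{thm:decide}, we can tell when the program should stop. We also have to recognize the contraction of an extremal ray, although no unconditional algorithm for the Picard number is available; see \cite{PTvL15}. For this we use Betti numbers, as was done in dimension three in the early versions of \cite{Yas26}. Betti numbers of projective varieties over $\overline{\QQ}$ are computable by semi-algebraic triangulation \cite[Chapter 5]{BPR06}.

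\begin{lem}\label{lem:betti}
Let $(X,\Delta)$ be a klt pair. Let $f\colon X\to Y$ be a morphism onto a normal projective variety such that $f_*\cO_X=\cO_Y$ and $-(K_X+\Delta)$ is $f$-ample. Then $\rho(X/Y)=b_2(X)-b_2(Y)$.
\end{lem}

\begin{proof}
If a proper morphism $g$ satisfies $g_*\cO=\cO$ and $R^1g_*\cO=0$, then the exponential sequence gives $R^1g_*\ZZ=0$. By the Leray spectral sequence, $g^*$ is then injective on $\mathrm{H}^2(-,\QQ)$.

Apply this to a resolution of a projective variety $V$ with rational singularities. We see that $\mathrm{H}^2(V,\QQ)$ is a polarizable pure Hodge structure of weight two. Its $(0,2)$-part is $\mathrm{H}^2(V,\cO_V)$, since rational singularities are Du Bois \cite{Kov99}. By the exponential sequence again, its rational $(1,1)$-classes form a space of dimension $\rho(V)$.

The variety $X$ has rational singularities, and $R^if_*\cO_X=0$ for $i>0$ by Kawamata--Viehweg vanishing. Hence $Y$ has rational singularities \cite{Kov00}. So $f^*\colon\mathrm{H}^2(Y,\QQ)\to\mathrm{H}^2(X,\QQ)$ is injective, and it is bijective on the $(0,2)$-parts. Its image has a complementary Hodge substructure, which must be of type $(1,1)$. Therefore $b_2(X)-b_2(Y)=\rho(X)-\rho(Y)$. The right side equals $\rho(X/Y)$ by the contraction theorem \cite[Lemma 3-2-5]{KMM87}.
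\end{proof}

\begin{thm}\label{thm:mmp}
There is an algorithm which, given a $\QQ$-factorial klt pair $(X,\Delta)$ of any dimension with rational coefficients, outputs the successive steps of a $(K_X+\Delta)$-minimal model program with scaling of an ample divisor. Each step takes finite time, and each contraction is that of an extremal ray. The algorithm stops if and only if $K_X+\Delta$ is not pseudo-effective or $(X,\Delta)$ has a minimal model.
\end{thm}

\begin{proof}
We first search for an effective ample $\QQ$-divisor $C$ such that $(X,\Delta+C)$ is klt and $K_X+\Delta+C$ is ample. Half of a general member of a large multiple of $|H|$ has these properties, and they are semi-decidable. Put $\lambda=1$. We repeat the following steps, keeping the conditions that $(X,\Delta+\lambda C)$ is $\QQ$-factorial klt and that $K_X+\Delta+\lambda C$ is nef.
\begin{enumerate}
\item Decide by Theorem \ref{thm:decide} whether $K_X+\Delta$ is nef. If it is, stop and output a minimal model.
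\item Enumerate the triples $(f,\Gamma,\lambda')$, where $f\colon X\to Y$ is a morphism onto a normal projective variety with $f_*\cO_X=\cO_Y$, $\Gamma$ is a curve contracted by $f$, and $\lambda'\in(0,\lambda]$ is rational. Search for a triple such that
\begin{itemize}
\item $-(K_X+\Delta)$ is $f$-ample and $b_2(X)-b_2(Y)=1$,
\item $K_X+\Delta+\lambda'C$ is nef and has degree zero on $\Gamma$.
\end{itemize}
\item If $\dim Y<\dim X$, stop and output the Mori fiber space $f$.
\item If $f$ is birational and contracts a divisor, put $X^+:=Y$. If $f$ is small, search for a small birational morphism $X^+\to Y$ from a normal projective variety such that $K_{X^+}+\Delta^+$ is $\QQ$-Cartier and ample over $Y$. Here $\Delta^+$ is the strict transform of $\Delta$.
\item Replace $X$ by $X^+$, $\Delta$ and $C$ by their strict transforms, and $\lambda$ by $\lambda'$. Go back to (1).
\end{enumerate}

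All the conditions in (2) and (4) are semi-decidable, by Section \ref{subsec:comp} and by Theorem \ref{thm:decide} applied to the klt pair $(X,\Delta+\lambda'C)$. So the searches can be dovetailed.

For a triple found in (2), Lemma \ref{lem:betti} shows that $f$ contracts a $(K_X+\Delta)$-negative extremal ray. Moreover, $\lambda'$ is the least $t\ge0$ with $K_X+\Delta+tC$ nef. Conversely, if $K_X+\Delta$ is not nef, then there is a $(K_X+\Delta)$-negative extremal ray on which $K_X+\Delta+tC$ vanishes for this least $t$ \cite[Lemma 3.1]{Bir10}. This $t$ is then rational, and by Lemma \ref{lem:betti} the contraction of the ray passes the test. So the search in (2) ends. The search in (4) ends because flips exist \cite[Corollary 1.4.1]{BCHM10}, and its result is the flip by uniqueness. The step is trivial for $K_X+\Delta+\lambda'C$, so the conditions that we keep are preserved.

If the algorithm stops, it has produced a minimal model or a Mori fiber space. Conversely, the program with scaling of an ample divisor terminates if $K_X+\Delta$ is not pseudo-effective \cite{BCHM10}, and also if a minimal model exists \cite[Theorem 1.9]{Bir12}.
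\end{proof}

\begin{rem}
The algorithm stops whenever $K_X+\Delta$ is big \cite{BCHM10}, and always in dimension at most four \cite{Sho09,Bir10}. When it stops, it also decides pseudo-effectivity and bigness of $K_X+\Delta$; for the latter, we compute the top self-intersection number on the minimal model. We have made no attempt at efficiency.
\end{rem}

\section{Varieties with a nef anti-canonical sheaf}\label{sec:iso}

We now turn to the isomorphism problem. Yasuda solved it for K3 surfaces with a finite automorphism group by computing the nef cone, and he pointed to Kodaira dimension zero as the most important remaining case \cite[Sections 1 and 11]{Yas23}. A test for nefness lets us compute a polyhedral part of the nef cone even when the automorphism group is infinite.

\begin{defn}
A smooth projective variety $X$ is \emph{of polyhedral type} if there is a rational polyhedral cone $\Pi\subset\Nef(X)$ whose translates by $\Aut(X)$ cover the ample cone.
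\end{defn}

This holds if $\Nef(X)$ is rational polyhedral. For $K_X\equiv0$, it holds if $X$ satisfies the Morrison--Kawamata cone conjecture.

\begin{thm}\label{thm:iso}
There is an algorithm that decides whether $X\cong Y$, given smooth projective varieties $X$ and $Y$ and the Picard number $\rho(X)$, where $X$ is of polyhedral type and $-K_X$ is nef. The cone $\Pi$ is not part of the input. If $\mathrm{H}^2(X,\cO_X)=0$, then $\rho(X)$ need not be given.
\end{thm}

\begin{proof}
The last assertion holds because $\rho(X)=b_2(X)$ in that case. We may assume that $\dim X=\dim Y=n\ge1$. We search for $\rho(X)$ divisors and $\rho(X)$ curves $C_i$ with a nonsingular intersection matrix. This gives coordinates on $N^1(X)_\RR$, in which we can compute the class of any divisor and the action of any automorphism. The integral classes lie in the explicit lattice
\[
\Lambda:=\{x\mid x\cdot C_i\in\ZZ\text{ for all }i\}.
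\]

Put $\ell(x):=x\cdot H^{n-1}$, which is positive on $\Nef(X)\setminus\{0\}$, and consider
\[
\Sigma:=\{x\in\Nef(X)\mid\ell(g^*x)\ge\ell(x)\text{ for all }g\in\Aut(X)\}.
\]
Every integral ample class has a translate in $\Sigma$, since $\ell$ takes positive integer values on its orbit. As $X$ is of polyhedral type, Looijenga's results \cite[Proposition-Definition 4.1 and Application 4.14]{Loo14} show that the points of $\Sigma$ lying in the convex hull of the rational nef classes form a rational polyhedral cone of full dimension. This cone contains all the ample points of $\Sigma$, which are dense in $\Sigma$. Hence it is $\Sigma$ itself.

\smallskip
\emph{Step 1: computing a polyhedral cone.} Consider the following linear forms in $y$, all of which are nonnegative on $\Sigma$.
\begin{enumerate}
\item $\ell(g^*y)-\ell(y)$, for $g\in\Aut(X)$.
\item $y\cdot x^{j-1}H^{k-j}\cdot V$, for a nef Cartier divisor $x$, a subvariety $V$ of dimension $k$, and $1\le j\le k$.
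\end{enumerate}
They are enumerable, by \cite[Section 3]{Yas23} and Theorem \ref{thm:decide}. We claim that every facet of $\Sigma$ is defined by one of them. Take an integral class $x$ in the relative interior of the facet. It suffices to find a nonzero form in our list that vanishes at $x$.

Suppose first that $x$ is ample. Fix a basis $e_1,\dots,e_\rho$ of $N^1(X)_\RR$ consisting of integral ample classes. For $y$ near $x$, the classes $y-\epsilon e_i$ are ample for a fixed $\epsilon>0$. If $\ell(g^*y)<\ell(y)$ for such a $y$, then all the $\ell(g^*e_i)$ are bounded, which leaves finitely many possibilities for $g^*$. So near $x$, the cone $\Sigma$ is cut out by finitely many nonzero forms of type (1). One of them vanishes at $x$, because $x$ lies on the boundary of $\Sigma$.

Suppose next that $x$ is not ample. By the Nakai--Moishezon criterion, there is a subvariety $V$ of dimension $k\ge1$ with $x^k\cdot V=0$. Take the least $j\ge1$ with $x^jH^{k-j}\cdot V=0$. The corresponding form of type (2) vanishes at $x$ and is positive at $H$. This proves the claim.

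For $i=1,2,\dots$, let $P_i\supset\Sigma$ be the cone on which the first $i$ forms are nonnegative. We compute integral generators of $P_i$ and test them for nefness by Theorem \ref{thm:decide}. By the claim, $P_i=\Sigma$ for large $i$. Thus we eventually find a cone $P$, with nonzero integral generators $x_1,\dots,x_l$, such that $\Sigma\subset P\subset\Nef(X)$.

\smallskip
\emph{Step 2: finitely many Hilbert polynomials.} Let $H_Y$ be the given very ample divisor on $Y$ and put $v:=H_Y^n$. If there is an isomorphism $f\colon X\to Y$, then after composing it with an automorphism we may assume that $y:=f^*H_Y$ lies in $P$. Write $y=\sum c_ix_i$ with $c_i\ge0$. Each $x_i\cdot y^{n-1}$ is a positive integer, so $v=y^n\ge\sum c_i$. Hence $y$ belongs to the computable finite set
\[
F:=\Bigl\{z\in P\cap\Lambda\Bigm|\ell(z)\le v\max_i\ell(x_i)\Bigr\}.
\]

The Euler characteristic of invertible sheaves extends to a polynomial function $\chi$ on $N^1(X)_\QQ$, which we compute by interpolation. Under the Segre embedding, the graph of $f$ has Hilbert polynomial $\chi(t(H+y))$. Therefore $X\cong Y$ if and only if there is an isomorphism whose graph has Hilbert polynomial $\chi(t(H+z))$ for some $z\in F$. For each of these finitely many polynomials, we compute the Iso scheme by \cite[Section 6]{Yas23} and check whether it is empty.
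\end{proof}

\begin{cor}
The isomorphism problem is decidable, in every dimension, for smooth projective varieties $X$ with $K_X\equiv0$ and $\mathrm{H}^2(X,\cO_X)=0$ that satisfy the Morrison--Kawamata cone conjecture.
\end{cor}

\end{document}
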